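\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bp}{\bm{p}}
\newcommand{\ba}{\bm{a}}
\newcommand{\q}{\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The unstable disk at every viscosity]{Counting the unstable eigenvalues of a sinusoidal shear flow at every viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 2D Euler equations linearised about $\cos(p_1x+p_2y)$, with $p_1,p_2$ co-prime, have one unstable eigenvalue for each non-zero lattice point inside the disk of radius $|\bp|$. We extend this theorem of Dullin and Marangell to an exact count for the Navier--Stokes equations, at every viscosity, for every wave vector and on every flat torus. The viscosity at which the lattice point formula first fails is determined up to absolute constants. On the square torus it is at least $(3/2-o(1))|\bp|^{-3}$, and both the exponent and the constant are sharp. The count need not be monotone: on certain tori the flow loses, regains and again loses its stability as the viscosity decreases.
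\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid on a flat two-dimensional torus is governed by the Navier--Stokes equations. For a periodic stream function $\Psi(x,y,t)$ and viscosity $\nu\ge0$ we write them as
\begin{equation}\label{eq:ns}
\nabla^2\Psi_t=\Psi_x(\nabla^2\Psi)_y-\Psi_y(\nabla^2\Psi)_x+\nu\nabla^4(\Psi-\psi).
\end{equation}
Here $\psi$ is an eigenfunction of the Laplacian, and the force has been chosen to make $\Psi=\psi$ a steady solution. For $\nu=0$ these are Euler's equations. Let $\Gamma$ be the lattice of wave vectors of the torus, so that $\Gamma=\Z^2$ for the square torus. Our main concern is the shear flow $\psi=\cos(p_1x+p_2y)$, known as Kolmogorov flow, where $\bp=(p_1,p_2)\in\Gamma$ has length $p>0$. Its Reynolds number is $1/\nu$.

Let $N(\nu)$ be the number of eigenvalues with positive real part of the linearisation about this flow. Eigenvalues are always counted with algebraic multiplicity. Let
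\[
N_{\bp}=\#\{\ba\in\Gamma:\ |\ba|<p,\ \ba\times\bp\ne0\}
\]
be the number of lattice points inside the unstable disk of Li \cite{Li00} and off the line through $\bp$. On the square torus Latushkin, Li and Stanislavova \cite{LLS04} proved $N(0)\le N_{\bp}$. The main theorem of Dullin and Marangell \cite{DM21} is the equality $N(0)=N_{\bp}$ for co-prime $p_1,p_2$; equivalently, there are $2N_{\bp}$ eigenvalues off the imaginary axis. Recently Liu, Liu and Shi \cite[Theorem 3.1]{LLS26} removed the co-primality assumption.

Less is known for $\nu>0$. The linearisation splits into classes of Fourier modes $\ba+\Z\bp$, each of which has at most two points inside the disk. Classes with one such point can be treated by the continued fractions of Meshalkin and Sinai \cite{MS61} and Yudovich \cite{Yu65}, and Vasudevan \cite{Va20} proved that they are unstable at small viscosity for general $\bp$. Classes with two points are harder because their eigenvalues may be complex. Oscillatory instabilities for special wave vectors were established by Chen and Price \cite{CP96,CP99}.

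In this paper we determine $N(\nu)$ for all $\nu\ge0$. A class with one point in the disk has one critical viscosity. A class with two points has at most three, and at most one of these is oscillatory. The critical viscosities are read off from an Evans function and give an exact formula for $N(\nu)$ (Theorem~\ref{thm:main}). The same theorem locates, up to absolute constants, the first viscosity $\nu_*(\bp)$ at which $N(\nu)=N_{\bp}$ fails. For all but finitely many $\bp$ on a given torus it shows that
\[
N(\nu)=N_{\bp}\quad\Longleftrightarrow\quad 0\le\nu<\nu_*(\bp).
\]
On the square torus we prove (Theorem~\ref{thm:sharp})
\[
\liminf_{p\to\infty}\,p^3\nu_*(\bp)=\frac32 .
\]
One might expect that lowering the viscosity can only add unstable eigenvalues. This is false: on certain nearly hexagonal tori $N(\nu)$ takes the successive values $0,2,0,4$ (Theorem~\ref{thm:window}).

Our starting point is a count that holds for every eigenfunction $\psi$, whether or not it is a shear flow. For $\nu>0$ the half-plane $\Re\lambda>-\nu p^2$ contains exactly one eigenvalue for each non-zero lattice point inside the disk. This is an instance of the classical Thomson--Tait--Chetaev, or inertia, principle \cite{OS62}, applied to the known dissipation law for enstrophy minus $p^2$ times energy, see for example \cite[(2.3)]{LLS26}. The useful observation is that the count survives for \emph{complex} viscosity. The sum of the shifted eigenvalues and the sum of their reciprocals are therefore Herglotz functions of $\nu$, which gives two monotone quantities even when the eigenvalues are complex. Neutral modes are excluded by means of Howard's integral identity \cite{Ho61} and a viscous version of it.

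Section~\ref{sec:sep} contains the general count, the decomposition into classes and the inviscid limit. Section~\ref{sec:cf} studies the continued fraction from which the Evans function is built in Section~\ref{sec:evans}. The critical viscosities are estimated in Section~\ref{sec:crit}, and the classes are put together in Section~\ref{sec:back}. The letters $c,C$ denote positive constants that may change from line to line. In the statements of results they are absolute.

\section{Separation of the linearised equations}\label{sec:sep}

\subsection{Leading eigenvalues}
For the moment let $\psi$ be any real function with $-\nabla^2\psi=p^2\psi$, $p>0$. On the square integrable functions with mean zero put
\[
K=-p^{-2}\nabla^2,\qquad \rho=1-K^{-1},\qquad J=p^{-2}(\psi_x\partial_y-\psi_y\partial_x).
\]
The operator $J$ is skew-adjoint. Linearising \eqref{eq:ns} gives $\omega_t=L_\nu\omega$ for the vorticity of the perturbation, with $L_\nu=p^2(J\rho-\nu K)$. Since $K\rho=K-1$,
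\[
L_\nu+\nu p^2=p^2A_\nu,\qquad A_\nu=(J-\nu K)\rho .
\]

\begin{theorem}\label{thm:lead}
Let $\Sigma\subset\Gamma\setminus\{0\}$ be a set of modes whose span is invariant under $J$, and let $n$ of them satisfy $|\ba|<p$. For complex $\nu$ with $\Re\nu>0$, the operator $A_\nu$ on the closed span of $\Sigma$ has exactly $n$ eigenvalues $\sigma_1,\dots,\sigma_n$ with positive real part. Their eigenvectors satisfy $\langle\rho\omega,\omega\rangle<0$. The sums $\sum\sigma_j$ and $\sum1/\sigma_j$ are holomorphic in $\nu$. As $\nu\to+\infty$ the numbers $\sigma_j/\nu$ tend to the $n$ positive values of $1-|\ba|^2/p^2$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the projection that deletes the modes with $|\ba|=p$. These modes are annihilated by $A_\nu$. So the non-zero eigenvalues of $A_\nu$, with their multiplicities, are those of $A^1$, where $A^t=\Pi(tJ-\nu K)\rho$ acts on the range of $\Pi$ and $0\le t\le1$.

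The operator $A^t$ is a first order perturbation of $-\nu K$, and $\|K^{1/2}(\sigma+\nu K)^{-1}\|=O(|\sigma|^{-1/2})$ for $\Re\sigma\ge0$. Hence $A^t$ has compact resolvent, and its eigenvalues in $\Re\sigma\ge0$ are bounded, uniformly in $t$ and locally uniformly in $\nu$. If $A^t\omega=\sigma\omega$ with $\omega\neq0$, then $h=\rho\omega\ne0$, and pairing with $h$ gives
\[
(\Re\sigma)\langle\rho\omega,\omega\rangle=-(\Re\nu)\langle Kh,h\rangle<0 .
\]
Thus no eigenvalue is imaginary. The spectral projection for the right half-plane is therefore continuous in $t$ and holomorphic in $\nu$. Its rank is $n$, because $A^0=\nu(1-K)$. The last assertion is continuity at $t=0$, applied to $A_\nu/\nu=(\nu^{-1}J-K)\rho$.
\end{proof}

We call these the \emph{leading} eigenvalues. For $\nu>0$ they correspond to the eigenvalues of $L_\nu$ with $\Re\lambda>-\nu p^2$, and so include all unstable ones. When $n\ge1$ both sums in the theorem have positive real part. We will use this through the following classical fact.

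\begin{lemma}\label{lem:herg}
Let $f$ be holomorphic with $\Re f>0$ on $\Re\ve>0$, and real for $\ve>0$. On the positive axis $\ve f(\ve)$ is non-decreasing, and $f(\ve)/\ve$ is either constant or has strictly negative derivative.
\end{lemma}

\begin{proof}
Herglotz's representation of the positive harmonic function $\Re f$ gives $f(\ve)/\ve=b+\int_\R(\ve^2+t^2)^{-1}d\mu(t)$ for $\ve>0$, with $b\ge0$ and a non-negative measure $\mu$. Both claims follow.
\end{proof}

\subsection{Classes}
From now on $\psi=\cos(p_1x+p_2y)$. Each class $\ba+\Z\bp$ spans a subspace that reduces $L_\nu$, so $N(\nu)$ is a sum over classes. Take $\ba$ to be a shortest vector of its class and set
\[
\q=\frac{|\ba\cdot\bp|}{p^2}\in[0,\tfrac12],\qquad d=\frac{|\ba\times\bp|}{p^2},\qquad K_n=(n+\q)^2+d^2 .
\]
We label the modes by $n\in\Z$, reversing their order and changing the signs of alternate modes if necessary. Then $K=\diag(K_n)$ and $J=\frac d2S$, where $(Sh)_n=h_{n-1}-h_{n+1}$. A class with $d=0$ has no unstable eigenvalue, so we assume $d>0$ and rescale by
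\begin{equation}\label{eq:scale}
\ve=\frac{2\nu}{d},\qquad \lambda=\frac{p^2d}{2}(z-\ve).
\end{equation}
With $h=\rho\omega$ the eigenvalue problem becomes $z\omega=(S-\ve K)h$. Wherever $K_n\ne1$ it reads
\begin{equation}\label{eq:rec}
\alpha_nh_n=h_{n-1}-h_{n+1},\qquad \alpha_n=zw_n+\ve K_n,\qquad w_n=\frac{K_n}{K_n-1}.
\end{equation}
Note that $w_n+K_n=K_nw_n$. The leading eigenvalues are those with $\Re z>0$, and the unstable ones are those with $\Re z>\ve$. We write $u(\ve)$ for the number of unstable eigenvalues of the class, and treat $(\q,d)$ as continuous parameters.

Only $K_0$ and $K_{-1}\ge K_0$ can be at most $1$. As in \cite{DM21} we distinguish three regions by the number of points inside the disk.

\begin{definition}
A class is in region 0 if $K_0\ge1$, in region I if $K_0<1\le K_{-1}$, and in region II if $K_{-1}<1$.
\end{definition}

We will use the abbreviations
\begin{gather*}
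\delta_0=1-K_0,\qquad \delta_-=1-K_{-1}=2\q-K_0,\qquad \delta_+=K_1-1=2\q+K_0,\\
m=\frac{\delta_-\delta_+}{K_0}=\frac{4\q^2}{K_0}-K_0 .
\end{gather*}
In region II we have $0<\delta_-\le\min(\delta_0,3/4)$, $K_0\le\delta_+\le2$ and $\delta_-\le m\le4$. Since $w_{\pm1}=1\pm1/\delta_\pm$, we also have
\begin{equation}\label{eq:sum}
\alpha_1+\alpha_{-1}=2z\Big(1-\frac1m\Big)+2\ve(1+K_0).
\end{equation}
We sometimes identify a sequence with the function $h(y)=\sum h_ne^{i(n+\q)y}$. Then $K=-\partial_y^2+d^2$, and $S$ is multiplication by $2i\sin y$.

\subsection{The inviscid limit}
At $\ve=0$ the next result is the count of \cite{DM21,LLS26}. We include a short proof because we need it for all real $(\q,d)$ and for small $\ve>0$.

\begin{proposition}\label{pro:inv}
For a fixed class, the leading eigenvalues stay in a compact subset of $\Re z>0$ as $\ve\to0^+$. For $\ve=0$ and for all small $\ve>0$ we have $u(\ve)=0,1,2$ in regions 0, I, II respectively.
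\end{proposition}

\begin{proof}
Normalise a leading eigenvector by $\|h\|=1$. We have $\sum_{K_n\ne1}w_n|h_n|^2<0$, and $w_n>1$ when $K_n>1$. Hence $|h_n|$ is bounded below at one of the points inside the disk, and \eqref{eq:rec} at that point shows that $z$ is bounded.

Suppose that $z\to2i\tau$ with $\tau\in\R$ along a sequence $\ve\to0$. We pass to a weak limit $h\ne0$, which satisfies \eqref{eq:rec} with $\ve=0$ and vanishes where $K_n=1$. If $\tau=0$, then $h_{n-1}=h_{n+1}$ for all $n\ne-1$, which is impossible in $\ell^2$. If $\tau\ne0$, put $\omega=Sh/(2i\tau)$, $\chi=K^{-1}\omega$ and $V=\sin y-\tau$. Then $h=\omega-\chi$ and $Vh=\tau\chi$, and we obtain Rayleigh's equation $K\chi=-V''\chi/V$. Where $V\ne0$ it implies
\[
\Big|\chi'-\frac{V'}{V}\chi\Big|^2+d^2|\chi|^2=\Big(\Re(\chi'\bar\chi)-\frac{V'}{V}|\chi|^2\Big)' .
\]
The function $\chi$ is $C^1$, and it vanishes at the zeros of $V$ because $\chi/V$ is square integrable. So the bracket on the right is periodic and tends to zero at any zero of $V$. Integrating over a period gives $\chi=0$, a contradiction. This proves the first claim, and with Theorem~\ref{thm:lead} it gives $u(\ve)$ for small $\ve>0$.

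For $\Re\mu>0$ the resolvent $R_\ve(\mu)=(\mu-S+\ve K)^{-1}$ has norm at most $1/\Re\mu$ and converges strongly to $R_0(\mu)$. As $SK^{-1}$ is of trace class, the functions $\det(1+R_\ve(\mu)SK^{-1})$ converge locally uniformly as $\ve\to0$. The limit tends to $1$ as $\mu\to+\infty$. For every $\ve\ge0$ the zeros of this determinant are the unstable eigenvalues $\mu=z-\ve$ with their algebraic multiplicities \cite[Chapter IV]{GK69}. Hurwitz's theorem now gives $u(0)$.
\end{proof}

\section{A continued fraction}\label{sec:cf}

In this section $|\q|\le1/2$, $0\le d\le1$, $\Re z\ge0$ and $\Re\ve>0$. For $n\ge2$ the numbers $w_n\in(1,9/5]$ decrease, and $\Re\alpha_n\ge K_n\Re\ve$. The matrix $\diag(\alpha_k)-S$ restricted to the indices $k\ge n$ is therefore invertible. Let $g_n$ be the first diagonal entry of its inverse. It is holomorphic in $(z,\ve)$ and continuous in all parameters, and
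\begin{equation}\label{eq:cf}
g_n=\frac1{\alpha_n+g_{n+1}},\qquad \Re g_n>0,\qquad |g_n|\le\frac1{K_n\Re\ve}.
\end{equation}
We write $g_\pm$ for $g_2$ evaluated at $\pm\q$. A solution of \eqref{eq:rec} in $\ell^2$ has $h_2=g_+h_1$ and $h_{-2}=-g_-h_{-1}$. It decays faster than any power because $g_n\to0$.

\begin{lemma}\label{lem:bound}
For real $z\ge0$ and $\ve>0$ we have $0<g_n\le5/3$.
\end{lemma}

\begin{proof}
This holds for large $n$, and we induct downwards. Since $n+\q\ge3/2$ we have $\alpha_{n+1}\le\frac{25}9\alpha_n$. So $x=\alpha_{n+1}+g_{n+2}\le\frac53(1+\frac53\alpha_n)$. It follows that $g_n=x/(1+\alpha_nx)\le5/3$, both when $x\le5/3$ and when $x>5/3$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $(z,\ve)\to0$ with $\Re z\ge0$ and $|\arg\ve|\le\pi/4$. Then $g_\pm\to1$. If in addition $z,\ve$ are real and $z/\ve$ is bounded, then
\[
\partial_\ve g_\pm=-\tfrac12\big((2\pm\q)(1\pm\q)+d^2\big)+o(1).
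\]
Both statements are uniform in $(\q,d)$.
\end{lemma}

\begin{proof}
Let $M=\lceil|\ve|^{-2/5}\rceil$, so that $\alpha_n\to0$ uniformly for $2\le n\le M$. Suppose that $y_2,\dots,y_M$ tend to $1$ uniformly and that
\[
r=\sum_{n=2}^{M-1}|y_n(\alpha_n+y_{n+1})-1|\to0 .
\]
We claim that
\begin{equation}\label{eq:shadow}
g_2=y_2+O(r+|\ve|^2).
\end{equation}
Put $v_M=y_M$ and $v_n=1/(\alpha_n+v_{n+1})$. The maps $x\mapsto1/(\alpha_n+x)$ do not increase hyperbolic distance in the right half-plane. Adding up the errors in this metric gives $v_n=y_n+O(r)$ for all $n$. The quantity $t_n=|g_n-v_n|^2/(\Re g_n\Re v_n)$ is unchanged if $g_n$ and $v_n$ are both inverted. Hence
\[
t_n=\frac{|g_{n+1}-v_{n+1}|^2}{\Re(\alpha_n+g_{n+1})\Re(\alpha_n+v_{n+1})}\le\frac{t_{n+1}}{1+\frac12\Re\alpha_n}.
\]
By \eqref{eq:cf} we have $t_{M-1}\le C|\ve|^{-4}$, while $\sum_{n=2}^{M-2}\Re\alpha_n\ge c|\ve|^{-1/5}$. So $t_2$ is smaller than every power of $|\ve|$, and \eqref{eq:shadow} follows.

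For the first statement take $y_n=\frac12(\sqrt{\alpha_n^2+4}-\alpha_n)$, which solves $y_n(\alpha_n+y_n)=1$. Then $r\le C\sum|\alpha_{n+1}-\alpha_n|\le C(|z|+|\ve|M^2)\to0$.

For the second, say that a sequence has order $l$ if it has a full asymptotic expansion in the powers $n^l,n^{l-1},\dots$, uniformly in $(\q,d)$. If $f_n$ has order $l$, then $x_n+x_{n+1}=f_n$ has a solution of order $l$. Indeed, we can match the expansion term by term until the remainder $f'_n$ is $O(n^{-L})$ with $L\ge2$, and then add $\sum_{k\ge n}(-1)^{k-n}f'_k$. The result does not depend on $L$, since two such solutions differ by a multiple of $(-1)^n$ that tends to zero.

Now put $y_n^{(0)}=1$ and solve successively
\[
y_n^{(k)}+y_{n+1}^{(k)}=-\alpha_ny_n^{(k-1)}-\sum_{0<i<k}y_n^{(i)}y_{n+1}^{(k-i)} .
\]
Then $y_n^{(k)}$ is a homogeneous polynomial of degree $k$ in $(z,\ve)$ whose coefficients have order $2k$. For $|z|\le C|\ve|$ the sum $y_n=\sum_{k=0}^{11}y_n^{(k)}$ has $r\le CM(|\ve|M^2)^{12}=O(|\ve|^2)$. Thus $g_2=1+y_2^{(1)}+O(|\ve|^2)$. The coefficient of $\ve$ in $y_n^{(1)}$ is $-\frac12((n+\q)(n+\q-1)+d^2)$. Cauchy's estimate on the disk of radius $\ve/2$ about $\ve$ finishes the proof.
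\end{proof}

\section{An Evans function}\label{sec:evans}

For a class in region I or II with $K_{-1}\ne1$ put $P=\alpha_1+g_+$ and $Q=\alpha_{-1}+g_-$. Eliminating the modes $|n|\ge2$ from \eqref{eq:rec} leaves
\begin{equation}\label{eq:three}
Qh_{-1}+h_0=0,\qquad -h_{-1}+\alpha_0h_0+h_1=0,\qquad -h_0+Ph_1=0 .
\end{equation}
The determinant of this system is our Evans function,
\[
E(z,\ve)=\alpha_0PQ+P+Q .
\]
The elimination multiplies $\diag(\alpha_n)-S$ by invertible triangular factors that are holomorphic in $(z,\ve)$. It therefore preserves algebraic multiplicities. In particular, the zeros of $E(\cdot,\ve)$ in $\Re z>0$ are the leading eigenvalues with their multiplicities.

We start with region I, where the argument is close to that of \cite{MS61,Yu65,Va20}.

\begin{proposition}\label{pro:I}
A class in region I has a critical viscosity $\nu_{\rm I}$ such that $u=1$ for $0\le\nu<\nu_{\rm I}$ and $u=0$ for $\nu\ge\nu_{\rm I}$. It satisfies $\delta_0/10\le\nu_{\rm I}\le C\delta_0$.
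\end{proposition}

\begin{proof}
The single leading eigenvalue is real. By \eqref{eq:three} it is the only positive zero of $\alpha_0+1/P+1/Q$. This remains true when $K_{-1}=1$ if we put $1/Q=0$, since then $h_n=0$ for $n<0$. The function is positive at $z=0$ and tends to $-\infty$ as $z\to\infty$. So the class is unstable exactly when
\begin{equation}\label{eq:I}
\ve K_0^2/\delta_0<f(\ve),\qquad f(\ve)=(1/P+1/Q)\big|_{z=\ve}.
\end{equation}
Lemma~\ref{lem:herg} applies to $f$, and $f(\ve)\le(K_1+K_{-1}-2)/\ve=2K_0/\ve$. Hence $f(\ve)/\ve$ decreases strictly to zero. With Proposition~\ref{pro:inv} this gives $\nu_{\rm I}$.

In region I we have $2\q\le K_0$, so $d^2\ge3K_0/4$ and $\ve\sqrt{K_0}\le4\nu/\sqrt3$. At $z=\ve$ Lemma~\ref{lem:bound} gives $P\le9\ve/K_0+5/3$. Therefore $\ve K_0^2P\le48\nu^2+4\nu$, and \eqref{eq:I} holds for $\nu\le\delta_0/10$.

Conversely, \eqref{eq:I} implies $\ve^2K_0<2\delta_0$ and hence $\nu^2<\delta_0/2$. This is the upper bound if $\delta_0\ge1/2$. If $\delta_0<1/2$ it gives $\ve^2<2$, so $g_\pm\ge1/(\alpha_{\pm2}+5/3)\ge c$. Then $f\le C$, and \eqref{eq:I} implies $\ve\le C\delta_0$.
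\end{proof}

In region II let $z_1,z_2$ be the leading eigenvalues. For $\ve>0$ they are either real or complex conjugate, so $z_1z_2>0$. Since $E(0,\ve)>0$, we have
\begin{equation}\label{eq:sign}
E(z,\ve)=(z-z_1)(z-z_2)\times(\text{a positive function})\qquad(z\ge0).
\end{equation}

\begin{theorem}\label{thm:II}
Consider a class in region II.
\begin{enumerate}
\item The function $(z_1+z_2)/\ve$ has strictly negative derivative for $\ve>0$, and equals $2$ at exactly one point $\ve_H$.
\item The function $E(\ve,\ve)$ has either no positive zero, or exactly two, $\ve_-\le\ve_+$, counted with multiplicity.
\item For every $\ve\ge0$,
\[
u(\ve)=\begin{cases}
2&\text{if }\ve<\ve_H\text{ and }\ve\notin[\ve_-,\ve_+],\\
1&\text{if }\ve\in(\ve_-,\ve_+),\text{ or if }\ve\in\{\ve_-,\ve_+\}\text{ and }\ve<\ve_H,\\
0&\text{otherwise.}
\end{cases}
\]
If $E(\ve,\ve)$ has no positive zero, the sets involving $\ve_\pm$ are empty.
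\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:inv} the function in (1) tends to $\infty$ as $\ve\to0$. By Theorem~\ref{thm:lead} it tends to $\delta_0+\delta_-<2$ as $\ve\to\infty$. So (1) follows from Lemma~\ref{lem:herg} applied to $z_1+z_2$.

At $z=\ve$ equation \eqref{eq:rec} is $\ve Wh=Sh$ with $W=\diag(K_nw_n)$. Hence the positive zeros of $E(\ve,\ve)$ are the positive eigenvalues of the compact operator $B=W^{-1}S$, with their algebraic multiplicities. Let $\mathcal V$ be a finite sum of the corresponding generalised eigenspaces. On $\mathcal V$ the group $e^{tB}$ preserves $\langle Wh,h\rangle$, because $S$ is skew, and it tends to zero as $t\to-\infty$. So this form vanishes on $\mathcal V$. But it is positive definite on $\{h_0=h_{-1}=0\}$, and therefore $\dim\mathcal V\le2$.

By \eqref{eq:sign}, $E(\ve,\ve)$ has the sign of $(z_1-\ve)(z_2-\ve)$, which is positive for small and for large $\ve$. This proves (2), and shows that the product is negative exactly on $(\ve_-,\ve_+)$. We now know the signs of the sum and the product of $z_1-\ve$ and $z_2-\ve$. This gives (3) for $\ve>0$, and the case $\ve=0$ is Proposition~\ref{pro:inv}.
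\end{proof}

We write $\nu_H=d\ve_H/2$ and $\nu_\pm=d\ve_\pm/2$. A class can have non-zero imaginary eigenvalues $\lambda$ at no positive viscosity other than $\nu_H$. If it has them there, then by (1) they cross the axis with non-zero speed.

\section{The critical viscosities}\label{sec:crit}

All classes in this section are in region II. We show that the first value
\[
\ve_*=\min\{\ve>0:u(\ve)<2\}
\]
at which an unstable eigenvalue is lost is comparable to $m$, uniformly up to the boundary of the region. In arguments with sequences of classes we omit the index and pass to subsequences freely.

\begin{proposition}\label{pro:lower}
We have $u(\ve)=2$ for $0\le\ve\le cm$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pro:inv} and continuity it is enough to exclude eigenvalues with $\Re z=\ve$ for $0<\ve\le cm$. Suppose instead that there is a sequence of classes with eigenvalues $z=\ve+2i\tau$, $\tau\in\R$, and $\ve/m\to0$. In particular $\ve\to0$.

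\emph{Case 1: $\tau\to0$.} By Lemma~\ref{lem:small}, $g_\pm\to1$. Suppose first that $K_0$ is bounded below. Then $\delta_0\ge\delta_-\ge mK_0/2$, so $\ve/\delta_0$ and $\ve/\delta_-$ tend to zero. Hence $\Re\alpha_0\to0$, $P\to1$ and $\Re Q\to1$. It follows that $\Re(\alpha_0+1/P+1/Q)\ge1-o(1)$, contradicting $E=0$.

Suppose next that $K_0\to0$. Then $\delta_\pm\to0$, and since $\ve\le|z|$,
\[
|\alpha_0PQ|\le C|z|K_0\Big(1+\frac{|z|}{\delta_+}\Big)\Big(1+\frac{|z|}{\delta_-}\Big)=C\frac{|z|}{m}(\delta_++|z|)(\delta_-+|z|)=o\Big(\frac{|z|}{m}\Big).
\]
By \eqref{eq:sum}, $P+Q=2-2z/m+o(1)$. So $E=0$ forces $z/m\to1$, whereas $\Re z/m\to0$.

\emph{Case 2: $|\tau|$ is bounded below.} Normalise the eigenvector by $\sum K_n|h_n|^2=1$, and put $j_n=\Re(h_n\bar h_{n+1})$. From \eqref{eq:rec},
\begin{equation}\label{eq:flux}
\ve(K_n+w_n)|h_n|^2=j_{n-1}-j_n,\qquad\text{and so}\qquad\sum w_n|h_n|^2=-1 .
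\end{equation}
Let $Z=\sum n^6|h_n|^2$, and note that $K_n$ is comparable to $n^2$ for $n\ne0$. We multiply the first identity by $n^4$, sum by parts over $|n|\ge2$, and apply H\"older's inequality. This gives
\[
\ve Z\le C\ve+C\sum|n|^3|h_n|^2\le C\ve+CZ^{1/4},
\]
so that $Z\le C\ve^{-4/3}$.

Put $V=\sin y-\tau$ and $\chi=K^{-1}\omega$. Using $h=\omega-\chi$ and $Kh=(K-1)\omega$, the equation $z\omega=(S-\ve K)h$ gives
\[
Vh=\tau\chi+\frac{\ve}{2i}K\omega,\qquad K(Vh)+V''h=\frac{\ve}{2i}K^2h .
\]
Take the real part of the inner product of these two equations. On the left we integrate by parts. On the right we use that $\langle K^2h,\chi\rangle$ is real, that $K_n^3w_n=K_n^3+K_n^2+K_n+w_n$, and \eqref{eq:flux}. The result is a viscous form of Howard's identity,
\[
\frac1{2\pi}\int_0^{2\pi}V^2\big(|h'|^2+d^2|h|^2\big)\,dy=\frac{\ve^2}{4}\sum(K_n^3+K_n^2)|h_n|^2=O(\ve^{2/3}).
\]
The functions $h'$ and $d\,h$ are bounded in $L^2(0,2\pi)$, and the measure of $\{|V|<s\}$ tends to zero with $s$, uniformly in $\tau$. Hence both functions tend to zero in $L^1$. Taking Fourier coefficients, $K_n|h_n|^2\to0$ for every $n$. In particular $h_n\to0$ for $n\ne0$.

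We claim that $w_0|h_0|^2\to0$. If $K_0\le1/2$ this follows from $|w_0|\le2K_0$. If $K_0>1/2$ then $h_0\to0$, and it follows from \eqref{eq:rec} at $n=0$ because $|z|$ is bounded below. Next, \eqref{eq:rec} at $n=0,\pm1$ gives
\[
\alpha_1|h_1|^2+\alpha_{-1}|h_{-1}|^2=-\bar\alpha_0|h_0|^2+h_{-2}\bar h_{-1}-h_2\bar h_1 .
\]
Dividing by $z$ we find $w_1|h_1|^2+w_{-1}|h_{-1}|^2\to0$. All the other $w_n$ are positive, and this contradicts \eqref{eq:flux}.
\end{proof}

For small $m$ the Evans function is close to a polynomial.

\begin{lemma}\label{lem:quad}
Consider a sequence of classes with $m\to0$ and $m/\delta_0\to\kappa\in[0,\infty]$. Then $\kappa\le2$, and
\[
E(m\zeta,m\eta)\to q(\zeta)=(1-\kappa\zeta)(1-2\zeta)+1
\]
uniformly for bounded $\zeta,\eta$ with $\Re\zeta\ge0$ and $|\arg\eta|\le\pi/4$. Moreover:
\begin{enumerate}
\item If $\kappa=0$, then $\ve_*/m\to1$.
\item If $\kappa>0$, and $\ve>0$ is such that $\ve/m$ tends to a zero of $q$, then the partial derivative $\partial_\ve E(z,\ve)$, evaluated at $z=\ve$, has a negative limit.
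\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:sum} and Lemma~\ref{lem:small}, $P+Q\to2-2\zeta$. If $\kappa=0$, then
\[
|\alpha_0PQ|\le C\,\frac{mK_0}{\delta_0}\Big(1+\frac m{\delta_+}\Big)\frac m{\delta_-}=C\frac m{\delta_0}(\delta_++m)\to0 .
\]
If $\kappa>0$, then $\delta_0,\delta_-\to0$, so $(\q,d)\to(1/2,\sqrt3/2)$ and $m/\delta_-\to2$. Hence $\kappa\le2$, $\alpha_0\to-\kappa\zeta$, $P\to1$ and $Q\to1-2\zeta$. In both cases $E\to q$.

Let $\kappa=0$, so that $q=2-2\zeta$. By Hurwitz's theorem, uniformly for $cm\le\ve\le2m$, one leading eigenvalue is $z_1=m(1+o(1))$ and the other has $|z_2|/m\to\infty$. They are not conjugate, so both are positive. In this range $u(\ve)=2$ therefore holds exactly when $z_1>\ve$. Together with Proposition~\ref{pro:lower} this proves (1).

For (2) let $\zeta>0$ be the zero, and put $X=1-\kappa\zeta$ and $Y=1-2\zeta$. Then $XY=-1$ and $Y\le X<1$, so $0<X<1$. By Lemma~\ref{lem:small}, $\partial_\ve P\to3-\frac94$ and $\partial_\ve Q\to1-\frac34$. Hence
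\[
\partial_\ve E=K_0PQ+(\alpha_0Q+1)\partial_\ve P+(\alpha_0P+1)\partial_\ve Q\ \to\ Y-\tfrac34Y+\tfrac14X=\tfrac14(X-1/X)<0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:upper}
We have $u(\ve)\le1$ for all $\ve\ge Cm$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:lead} and Lemma~\ref{lem:herg}, the function $s(\ve)=\ve/z_1+\ve/z_2$ is non-decreasing. If $u(\ve)=2$ then $s(\ve)<2$. The zeros of $q$ have positive real part, and their reciprocals add up to $1+\kappa/2$. So Lemma~\ref{lem:quad} and Hurwitz's theorem give $\liminf s(3m)\ge3$ along any sequence with $m\to0$. Hence there is $m_0>0$ such that $u(\ve)\le1$ whenever $m\le m_0$ and $\ve\ge3m$.

For $m>m_0$ it suffices to show that $u(\ve)\le1$ once $\ve$ exceeds an absolute constant. Put $z=\ve\zeta$ with $\Re\zeta\ge7/8$, so that $\alpha_n=\ve w_n(\zeta+K_n-1)$. Recall that $\delta_-\le3/4$ and $|g_\pm|\le1/\ve$. For large $\ve$ we get, using \eqref{eq:sum},
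\[
|P|\ge c\ve|\zeta|/\delta_+,\qquad |Q|\ge c\ve|\zeta|/\delta_-,\qquad |P+Q|\le C\ve|\zeta|/m .
\]
Since $|w_0|\ge K_0$, it follows that $E/(\ve w_0PQ)=\zeta-\delta_0+R(\zeta)$ with $|R|\le C\ve^{-2}$. For large $\ve$ Cauchy's estimate gives $|R'|\le1/2$ on $\Re\zeta\ge1$. So $E$ has at most one zero in that half-plane, counted with multiplicity.
\end{proof}

By Theorem~\ref{thm:II} the set on which $u=2$ is the interval $[0,\ve_*)$, unless $\ve_+<\ve_H$. We exclude this possibility for all classes with a small critical viscosity.

\begin{proposition}\label{pro:interval}
There is an absolute constant $\gamma_0>0$ such that, if $dm\le\gamma_0$, then $u(\ve)=2$ exactly for $0\le\ve<\ve_*$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence with $dm\to0$ and $\ve_+<\ve_H$. At $\ve=\ve_+$ one leading eigenvalue equals $\ve_+$ and the other is larger. Also $E(\ve,\ve)>0$ for $\ve>\ve_+$. So at $z=\ve=\ve_+$ we have
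\begin{equation}\label{eq:bad}
E=0,\qquad \partial_zE<0,\qquad \partial_zE+\partial_\ve E\ge0 .
\end{equation}
Propositions~\ref{pro:lower} and \ref{pro:upper} give $cm\le\ve_+\le Cm$.

Suppose that $m\to0$. Then $\ve_+/m$ tends to a zero of $q$. If $\kappa>0$, Lemma~\ref{lem:quad}(2) contradicts \eqref{eq:bad}. If $\kappa=0$, differentiating the limit in Lemma~\ref{lem:quad} gives $m(\partial_zE+\partial_\ve E)\to-2$, again a contradiction.

So $m$ has a positive limit $m_\infty$, and $d\to0$. At $z=\ve=\ve_+$ we have $\alpha_{-1}\le\alpha_0<0<P$, and $E=0$ says that $|\alpha_0|Q=1+Q/P$. By Lemma~\ref{lem:bound}, $|\alpha_0|Q\le|\alpha_0|(5/3-|\alpha_0|)<1$. Therefore $Q<0$ and $P+Q=-\alpha_0PQ<0$. By \eqref{eq:sum} this forces $m<1/2$. Hence $\q^2=K_0(m+K_0)/4\le3K_0/8$, and so $K_0\le2d^2\to0$.

Now let $z=\ve$ range over a compact subset of the right half-plane. There $|\alpha_0PQ|\le CK_0^2/(\delta_+\delta_-)=CK_0/m\to0$. Thus, locally uniformly,
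\[
E(\ve,\ve)/\ve\to4-2/m_\infty+2g(\ve)/\ve ,
\]
where $g(\ve)$ is $g_2$ at $z=\ve$ and $\q=d=0$. By \eqref{eq:cf} and Lemma~\ref{lem:herg} the limit has strictly negative derivative for $\ve>0$. This contradicts \eqref{eq:bad}.
\end{proof}

\section{Back to the Navier--Stokes equations}\label{sec:back}

To a class with shortest vector $\ba$ we attach the number
\[
\gamma=\delta_0=1-\frac{|\ba|^2}{p^2}\quad\text{in region I},\qquad
\gamma=dm=\frac{|\ba\times\bp|\,\big(4(\ba\cdot\bp)^2-|\ba|^4\big)}{|\ba|^2p^4}\quad\text{in region II}.
\]
If $N_{\bp}>0$, let $\gamma(\bp)$ be the smallest of these finitely many numbers, and let $\nu_*(\bp)=\inf\{\nu\ge0:N(\nu)\ne N_{\bp}\}$. We can now prove our main theorem.

\begin{theorem}\label{thm:main}
Consider \eqref{eq:ns} on any flat torus, linearised about $\cos(p_1x+p_2y)$ with any non-zero $\bp\in\Gamma$. For every $\nu\ge0$,
\begin{equation}\label{eq:count}
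N(\nu)=\#\{\text{classes in region I with }\nu<\nu_{\rm I}\}+\sum_{\text{classes in region II}}u(2\nu/d)\ \le\ N_{\bp},
\end{equation}
where $\nu_{\rm I}$ is determined by equality in \eqref{eq:I}, and $u$ is given by Theorem~\ref{thm:II}(3). If $N_{\bp}>0$, then:
\begin{enumerate}
\item $N(\nu)=N_{\bp}$ for $0\le\nu\le c\gamma(\bp)$, and $N(\nu)<N_{\bp}$ for $\nu\ge C\gamma(\bp)$. The constants depend neither on $\bp$ nor on the torus.
\item If $\gamma(\bp)$ is below an absolute constant, then $N(\nu)=N_{\bp}$ if and only if $\nu<\nu_*(\bp)$. On a given torus this applies to all but finitely many $\bp$.
\end{enumerate}
\end{theorem}

\begin{proof}
Classes with $d=0$ or in region 0 contribute nothing to $N(\nu)$ or to $N_{\bp}$. Classes in regions I and II contribute $1$ and $2$ to $N_{\bp}$. So \eqref{eq:count} follows from Proposition~\ref{pro:I} and Theorem~\ref{thm:II}, and $N(\nu)=N_{\bp}$ holds exactly when every class has its largest possible count. Statement (1) now follows from Propositions~\ref{pro:I}, \ref{pro:lower} and \ref{pro:upper}.

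For (2) suppose that $C\gamma(\bp)\le c\gamma_0$, with the constants of (1). Only viscosities $\nu\le C\gamma(\bp)$ matter, and for these every class with $\gamma>\gamma_0$ has its largest count. Each remaining class has its largest count on a half-open interval starting at $0$, by Propositions~\ref{pro:I} and \ref{pro:interval}. The intersection of these intervals is $[0,\nu_*(\bp))$.

Finally, let $r$ be the covering radius of $\Gamma$ and let $p>3r$. Take the vector of length $p-2r$ perpendicular to $\bp$, and a lattice point within distance $r$ of it. This point is not parallel to $\bp$ and has length in $[p-3r,p)$. Its class is in region I with $\delta_0\le6r/p$, or in region II with $\delta_-\le6r/p$. In the second case $dm=\delta_-d(2\q+K_0)/K_0\le2\delta_-$. Hence $\gamma(\bp)\le12r/p$.
\end{proof}

At $\nu=0$ the substitution $\omega_n\mapsto(-1)^n\omega_n$ reverses the sign of the operator in each class, so there are $2N_{\bp}$ eigenvalues off the imaginary axis. For co-prime $\bp\in\Z^2$ no non-zero lattice point inside the disk is parallel to $\bp$, and we recover the main theorem of \cite{DM21}. The next result gives the sharp range of viscosities to which that count extends on the square torus.

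\begin{theorem}\label{thm:sharp}
For $\Gamma=\Z^2$ we have $\liminf_{p\to\infty}p^3\nu_*(\bp)=3/2$. The value $3/2$ is the limit along the co-prime vectors $\bp=(n,1)$.
\end{theorem}

\begin{proof}
Take a sequence $p\to\infty$ along which $p^3\nu_*(\bp)$ is bounded. For each $\bp$ choose a class that loses an unstable eigenvalue at $\nu_*(\bp)$. By Propositions~\ref{pro:I} and \ref{pro:lower} it has $\gamma=O(p^{-3})$. In region I we have $\gamma\ge p^{-2}$, so the class is eventually in region II. The number $j=p^2\delta_-$ is a positive integer, and
\[
m=\frac{j(j+2|\ba|^2)}{|\ba|^2p^2}\ge\frac2{p^2},\qquad d\ge\frac1{p^2}.
\]
Since $dm=O(p^{-3})$, both $d$ and $m$ tend to zero. From $\q^2=K_0(m+K_0)/4$ we get first $K_0\le2d^2\to0$ and then $\q^2/K_0\to0$. Hence $d\sim\sqrt{K_0}=|\ba|/p$ and $m/\delta_0\to0$. By Lemma~\ref{lem:quad}(1),
\[
p^3\nu_*(\bp)=\frac{p^3d\,\ve_*}{2}\sim\frac{j(j+2|\ba|^2)}{2|\ba|}\ge|\ba|+\frac1{2|\ba|}\ge\frac32 .
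\]
For $\bp=(n,1)$ the class of $\ba=(0,1)$ has $j=|\ba|=1$, $m=3/p^2$ and $d\sim1/p$. The same lemma gives $p^3\nu_*(\bp)\le3/2+o(1)$.
\end{proof}

Finally, all three critical viscosities in Theorem~\ref{thm:II} are needed.

\begin{theorem}\label{thm:window}
There are flat tori arbitrarily close to the hexagonal torus, with a wave vector $\bp$ and viscosities $0<\nu_H<\nu_-<\nu_+$, for which
\[
N(\nu)=\begin{cases}
0&\text{if }\nu\ge\nu_+,\\
2&\text{if }\nu_-<\nu<\nu_+,\\
0&\text{if }\nu_H\le\nu\le\nu_-,\\
4&\text{if }0\le\nu<\nu_H.
\end{cases}
\]
\end{theorem}

\begin{proof}
For small $\delta>0$ and $k\in[1/8,1/4]$ put $\q=(1-\delta+k\delta)/2$ and $d^2=1-\delta-\q^2$. Then $\delta_0=\delta$ and $\delta_-=k\delta$. As $\delta\to0$ we have $m\to0$ and $m/\delta_0\to2k$. By Lemma~\ref{lem:quad},
\[
G_k(\eta):=E(m\eta,m\eta)\to(1-2k\eta)(1-2\eta)+1
\]
uniformly in $k$ and in $\eta\in[1,4]$. The limit is positive at $\eta=1$ and at $\eta=4$. It is positive everywhere when $k=1/4$, and it is negative at $k=1/8$, $\eta=2$. For small $\delta$ there is therefore a smallest $k_*\in(1/8,1/4)$ with $\min_{[1,4]}G_{k_*}=0$, and this minimum is attained in the interior. So for $k=k_*$ the function $E(\ve,\ve)$ has a double zero $\ve_f$. By Theorem~\ref{thm:II} it has no other positive zero.

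At $z=\ve=\ve_f$ we have $\partial_zE=-\partial_\ve E$. Lemma~\ref{lem:quad}(2), applied along sequences $\delta\to0$, shows that this is positive for all small $\delta$. Fix such a $\delta$. By \eqref{eq:sign}, $\ve_f$ is the larger of two distinct real leading eigenvalues. Hence $z_1+z_2<2\ve_f$, that is, $\ve_H<\ve_f$. Choose $\ve'\in(\ve_H,\ve_f)$. At $\ve'$ we have $E(\ve',\ve')>0$ and $z_1+z_2<2\ve'$.

These two inequalities persist for $k$ slightly below $k_*$. For such $k$ the minimum of $G_k$ is negative, and it is attained at a point $\eta$ with $m\eta$ close to $\ve_f$. By Theorem~\ref{thm:II} we conclude that $\ve_H<\ve'<\ve_-<\ve_+$.

Let $\Gamma$ be generated by $\bp=(1,0)$ and $\ba=(\q,d)$. It tends to the hexagonal lattice as $\delta\to0$. Since $d>1/2$, only the two classes $\pm\ba+\Z\bp$ have non-zero points inside the unit disk, and both have the parameters $(\q,d)$. Thus $N(\nu)=2u(2\nu/d)$, and the result follows from Theorem~\ref{thm:II}(3).
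\end{proof}

\section{Summary and Discussion}

At every positive viscosity, and for every eigenfunction of the Laplacian, the non-zero lattice points inside the unstable disk count the eigenvalues with $\Re\lambda>-\nu p^2$. For the sinusoidal shear flow we have determined how many of these are unstable at each viscosity. This gives the range of $\nu$ in which the inviscid formula of \cite{DM21} remains true, and it shows that the flow need not have a single critical Reynolds number.

Some questions remain open. Several of our constants come from compactness arguments and are not explicit. We have excluded the ordering $\nu_+<\nu_H$ only for classes with small $dm$; excluding it everywhere would remove the finitely many exceptions in Theorem~\ref{thm:main}(2). For eigenfunctions that are not shear flows, Theorem~\ref{thm:lead} bounds the number of unstable eigenvalues from above but does not determine it. For small viscosity the missing ingredient is a substitute for Howard's identity.

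\end{document}
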